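# The Abadie–Exel isomorphism theorem by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadie and Exel proved that the quantum Heisenberg manifold $D^c_{\mu\nu}$ depends, up to isomorphism, only on $c$ and on the $GL_2(\mathbb Z)$-orbit of $(\mu,\nu)$ in the torus. We give a one-page proof from Rieffel's definition. For each $g\in GL_2(\mathbb Z)$, the isomorphism is implemented by an explicit unitary: a linear change of variables times a phase, where the phase is the integral of a quadratic polynomial along a segment.

## 1. Known results and what is new

Rieffel [R2] constructed the C\*-algebras $D^c_{\mu\nu}$, for $c$ a positive integer and $\mu,\nu\in\mathbb R$. The following is the main result of Abadie and Exel [AE, Theorem 2.2].

**Theorem.** *If $(\mu,\nu)$ and $(\mu',\nu')$ lie in the same orbit of $GL_2(\mathbb Z)$ on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, then $D^c_{\mu\nu}\cong D^c_{\mu'\nu'}$.*

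The proof in [AE] is the only earlier one I know. The later papers [A3, KKP, L] refer to it for this result. It has five ingredients:

1. the realization of $D^c_{\mu\nu}$ as a crossed product of $C(\mathbb T^2)$ by a Hilbert C\*-bimodule [AEE];
2. the decomposition $\mathrm{Pic}(A)=\mathrm{CPic}(A)\rtimes\mathrm{Aut}(A)$ for commutative $A$;
3. classification and cancellation for projective $C(\mathbb T^2)$-modules [R1], together with the action of automorphisms on $K_0(C(\mathbb T^2))$;
4. invariance of the crossed product under conjugating and dualizing the bimodule;
5. for determinant $-1$, the isomorphism $D^c_{\mu\nu}\cong D^c_{-\mu,-\nu}$ of [A1].

Abadie later noted that it suffices for $(2\mu,2\nu)$ and $(2\mu',2\nu')$ to lie in the same orbit. She also proved that this condition is necessary when $\mathbb Z+2\mu\mathbb Z+2\nu\mathbb Z$ has rank 1 or 3 ([A2]; see the introduction of [A3]).

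**What is new is the proof.** It uses none of the five ingredients, and takes nothing from the literature except the definition of the algebra. One formula treats every $g\in GL_2(\mathbb Z)$, of either determinant, and all values of $c,\mu,\nu$. The isomorphisms are explicit, and they visibly preserve Rieffel's smooth subalgebras and the canonical trace.

Section 3 contains the whole proof. Section 4 adds a few lines to obtain the version with doubled parameters.

Two ideas are borrowed. The polynomial $Q$ below is the classical one used to lift a matrix in $GL_2(\mathbb Z)$ to an automorphism of the integer Heisenberg group. Conjugation by a unitary with cubic phase was used by Abadie [A1] for the special case $D^c_{\mu+1,\nu}\cong D^c_{\mu\nu}$.

## 2. The definition

Fix $c$. Write $e(t)=e^{2\pi i t}$ and
$$b(u,v)=c\,u_1v_2\qquad(u,v\in\mathbb R^2).$$
Call a smooth function $\Phi:\mathbb R^2\times\mathbb Z\to\mathbb C$ *rapidly decreasing* if $p^N\partial_v^\alpha\Phi(v,p)$ is bounded on $K\times\mathbb Z$ for every $N\ge0$, every multi-index $\alpha$ and every compact $K\subset\mathbb R^2$. Let $S$ be the space of rapidly decreasing functions satisfying
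$$\Phi(v+k,p)=e\big(p\,b(k,v)\big)\,\Phi(v,p)\qquad(v\in\mathbb R^2,\ k\in\mathbb Z^2,\ p\in\mathbb Z).\tag{1}$$
In coordinates $v=(x,y)$, condition (1) says that $\Phi$ has period 1 in $y$ and that $\Phi(x+1,y,p)=e(cpy)\Phi(x,y,p)$.

For $\theta=(\mu,\nu)\in\mathbb R^2$, let $\Phi\in S$ act on $L^2(\mathbb R^2\times\mathbb Z)$ by
$$(\pi_\theta(\Phi)\xi)(v,m)=\sum_{n\in\mathbb Z}\Phi\big(v+(m+n)\theta,\ m-n\big)\,\xi(v,n).\tag{2}$$
The \*-algebra $\pi_\theta(S)$ is the smooth quantum Heisenberg manifold, and $D_\theta=D^c_{\mu\nu}$ is its norm closure.

This is Rieffel's definition [R2, Theorem 5.5], reproduced in [CS, Section 2], with Planck's constant absorbed into $\theta$. Rieffel lets (2) act on $L^2(\mathbb R\times\mathbb T\times\mathbb Z)$. Cutting $\mathbb R^2$ into the strips $j\le y<j+1$ shows that our representation is a direct sum of copies of his, so it defines the same C\*-algebra.

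## 3. Proof of the Theorem

Fix $\theta\in\mathbb R^2$ and $g\in GL_2(\mathbb Z)$, and put $\varepsilon=\det g=\pm1$.

Since $b(u,v)-b(v,u)=c\det(u,v)$, the bilinear form
$$s(u,v)=b(u,v)-\varepsilon\,b(gu,gv)$$
is symmetric. Its coefficients $s_{ij}$ are integers. Hence the polynomial
$$Q(x,y)=s_{11}\frac{x(x-1)}2+s_{12}\,xy+s_{22}\frac{y(y-1)}2$$
satisfies
$$Q(v+k)-Q(v)-s(k,v)=Q(k)\in\mathbb Z\qquad(v\in\mathbb R^2,\ k\in\mathbb Z^2).\tag{3}$$
Using oriented integrals, put
$$F(v,m)=\int_0^mQ(v+2t\theta)\,dt,$$
$$\varphi(v,p)=\int_{-p/2}^{p/2}Q(v+2t\theta)\,dt=p\,Q(v)+\frac{p^3}{6}\,s(\theta,\theta).\tag{4}$$
The last equality holds because $Q(v+2t\theta)$ is $Q(v)+2t^2s(\theta,\theta)$ plus a term linear in $t$. Now define
$$(T\Phi)(v,p)=e\big(\varphi(v,p)\big)\,\Phi(\varepsilon gv,\varepsilon p),\qquad (W\xi)(v,m)=e\big(F(v,m)\big)\,\xi(\varepsilon gv,\varepsilon m).$$
The operator $W$ is unitary on $L^2(\mathbb R^2\times\mathbb Z)$, since $F$ is real and $|\det g|=1$.

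**Step 1: $T(S)=S$.** The map $T$ is an invertible linear change of variables followed by multiplication by $e(\varphi)$, where $\varphi$ is a real polynomial. So $T$ is a bijection of the space of rapidly decreasing functions. By (3) and (4), for $k\in\mathbb Z^2$,
$$(T\Phi)(v+k,p)=e\big(\varphi(v,p)+p\,s(k,v)\big)\,\Phi(\varepsilon gv+\varepsilon gk,\ \varepsilon p).$$
By the definition of $s$, this equals $e(p\,b(k,v))\,(T\Phi)(v,p)$ if and only if
$$\Phi(\varepsilon gv+\varepsilon gk,\ \varepsilon p)=e\big(\varepsilon p\,b(gk,gv)\big)\,\Phi(\varepsilon gv,\varepsilon p).$$
This is (1) with $(v,k,p)$ replaced by $(\varepsilon gv,\varepsilon gk,\varepsilon p)$. Since $g\mathbb Z^2=\mathbb Z^2$, the function $T\Phi$ satisfies (1) if and only if $\Phi$ does.

**Step 2: $D_{g\theta}\cong D_\theta$.** Shifting the variable of integration by $(m+n)/2$ gives
$$\varphi\big(v+(m+n)\theta,\ m-n\big)=\int_n^mQ(v+2t\theta)\,dt=F(v,m)-F(v,n).$$
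Therefore, for $\Phi\in S$,
$$\begin{aligned}
(\pi_\theta(T\Phi)W\xi)(v,m)
&=e\big(F(v,m)\big)\sum_n\Phi\big(\varepsilon gv+(\varepsilon m+\varepsilon n)g\theta,\ \varepsilon m-\varepsilon n\big)\,\xi(\varepsilon gv,\varepsilon n)\\
&=e\big(F(v,m)\big)\,(\pi_{g\theta}(\Phi)\xi)(\varepsilon gv,\varepsilon m)\\
&=(W\pi_{g\theta}(\Phi)\xi)(v,m).
\end{aligned}$$
With Step 1 this gives $W\pi_{g\theta}(S)W^*=\pi_\theta(S)$. Taking closures, $WD_{g\theta}W^*=D_\theta$.

**Step 3: integer translations.** Every $\Phi\in S$ has period 1 in $y$, so (2) shows that $D_{(\mu,\nu+1)}=D_{(\mu,\nu)}$. Step 2, applied to the matrix that swaps the coordinates, then gives
$$D_{(\mu+1,\nu)}\cong D_{(\nu,\mu+1)}=D_{(\nu,\mu)}\cong D_{(\mu,\nu)}.$$
Hence $D_{g\theta+k}\cong D_{g\theta}\cong D_\theta$ for all $g\in GL_2(\mathbb Z)$ and $k\in\mathbb Z^2$. This is the Theorem. $\blacksquare$

## 4. Complements

Nothing in this section is needed for the proof above.

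### Doubled parameters, smooth algebras and the trace

The canonical trace is given by $\tau(\pi_\theta(\Phi))=\int_{\mathbb T^2}\Phi(v,0)\,dv$.

**Proposition.** *If $2\theta$ and $2\theta'$ lie in the same $GL_2(\mathbb Z)$-orbit in $\mathbb T^2$, then there is a unitarily implemented isomorphism $D_{\theta'}\to D_\theta$ that maps $\pi_{\theta'}(S)$ onto $\pi_\theta(S)$ and preserves $\tau$.*

*Proof.* We have $\theta'\in g\theta+\frac12\mathbb Z^2$ for some $g\in GL_2(\mathbb Z)$. The isomorphisms of Step 2 have the stated properties; they preserve $\tau$ because $(T\Phi)(v,0)=\Phi(\varepsilon gv,0)$. Swapping coordinates as in Step 3, it therefore suffices to treat $\theta'=\theta+\eta$ with $\eta=(0,\frac12)$. Put
$$(R\Phi)(v,p)=\Phi\big(v+(p+1)\eta,\ p\big),\qquad (V\xi)(v,m)=\xi(v+\eta,m).$$
Since $2\eta$ is a period of $\Phi\in S$, the map $R$ fixes $\Phi(\cdot,p)$ for odd $p$ and translates it by $\eta$ for even $p$. For even $p$ we have $p\,b(k,\eta)\in\mathbb Z$, so (1) is preserved. Thus $R$ maps $S$ to itself, $R^2=\mathrm{id}$, and $R$ preserves $\int_{\mathbb T^2}\Phi(v,0)\,dv$. Finally,
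$$(R\Phi)\big(v+(m+n)\theta,\ m-n\big)=\Phi\big(v+\eta+(m+n)(\theta+\eta),\ m-n\big),$$
because the two points at which $\Phi$ is evaluated differ by the period $2n\eta$. By (2), this says that $\pi_\theta(R\Phi)V=V\pi_{\theta+\eta}(\Phi)$. $\blacksquare$

### Two examples

For the swap $g(x,y)=(y,x)$ we have $Q=cxy$. The isomorphism $D^c_{\nu\mu}\to D^c_{\mu\nu}$ is
$$(T\Phi)(x,y,p)=e\Big(cpxy+\tfrac13c\mu\nu p^3\Big)\,\Phi(-y,-x,-p).$$
For the shear $g(x,y)=(x+y,y)$ we have $Q=-cy(y-1)/2$. The isomorphism $D^c_{\mu+\nu,\nu}\to D^c_{\mu\nu}$ is
$$(T\Phi)(x,y,p)=e\Big(-\tfrac12cp\,y(y-1)-\tfrac16c\nu^2p^3\Big)\,\Phi(x+y,y,p).$$

### Comparison of conventions

Abadie and Exel describe the same algebra in other coordinates. The substitution $f(v,p)=\Phi(p\theta-v,-p)$ turns (1) into periodicity in $y$ together with
$$f(x+1,y,p)=e\big(-cp(y-p\nu)\big)f(x,y,p).$$
For $p=1$ this is the condition defining the bimodule $X^c_\nu$ of [AE]. After the reflection $(v,m)\mapsto(-v,-m)$, formula (2) becomes $\sum_q f(v+2m\theta,q)\,\xi(v,m-q)$, the representation used in [A1].

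Using continuous functions of finite support in $p$ in place of $S$ gives the same closure. Indeed, $\|\pi_\theta(\Phi)\|\le\sum_p\sup_v|\Phi(v,p)|$, and for each $p$ a partition of unity on $\mathbb T^2$ shows that the smooth solutions of (1) are uniformly dense in the continuous ones.
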